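\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Bulk Universality of $\beta$-Ensembles\\ from the Pr\'ekopa--Leindler Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
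We give a short proof of the theorem of Bourgade, Erd\H os and Yau on the bulk universality of
$\beta$-ensembles with non-convex potential, for every $\beta>0$. One change of variables yields a local
law, and one application of the Pr\'ekopa--Leindler inequality then compares the local statistics of any two
ensembles. The argument works for $C^2$ potentials and uses no prior knowledge of the Gaussian case.
The rigidity estimate of the same authors also follows.
\end{abstract}

{\bf AMS Subject Classification:} 15B52, 60B20, 82B44

\medskip

{\it Keywords:} $\beta$-ensembles, universality, log-gas, Pr\'ekopa--Leindler inequality.

\section{Introduction and main results}

For $\beta>0$ and a potential $V:\RR\to\RR$, the $\beta$-ensemble, or log-gas, is the probability measure
\begin{equation}\label{eq:mu}
\mu(\rd\lambda)=\frac1{Z_N}\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_{j=1}^N e^{-\frac{\beta N}2V(\lambda_j)}\,\rd\lambda
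\end{equation}
on ordered configurations $\lambda_1<\dots<\lambda_N$. When $\beta=1,2,4$, it is the law of the eigenvalues of an
invariant random matrix. Bulk universality is the statement that, on the scale of the particle spacing, the
statistics of $\mu$ are determined by $\beta$ alone. The three classical cases can be treated with orthogonal
polynomials, see \cite{AGZ,PS}, but this tool is not available for other values of $\beta$.

For general $\beta$, universality was established by Bourgade, Erd\H os and Yau, for convex $V$ in \cite{BEY1} and for
non-convex $V$ in \cite{BEY2}. They obtain rigidity of the particles by an induction on scales based on
logarithmic Sobolev inequalities, which requires a convexification of $\mu$. They then compare conditional
measures by Dirichlet form estimates. Shcherbina \cite{Shc14} and Bekerman, Figalli and Guionnet \cite{BFG}
instead transport $\mu$ to the Gaussian ensemble, whose bulk limit was found by Valk\'o and Vir\'ag \cite{VV}
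from a tridiagonal matrix model.

Two more approaches appeared recently. Bourgade and Huang \cite{BH} for rational $\beta$, and Riabov \cite{Ria}
for all $\beta$, characterize the limit by its loop equations, through uniqueness for a system of partial
differential equations. Chabredier and Lebl\'e \cite{CL} combine the local laws of Peilen \cite{Pei}, a
variational principle for the DLR equations, and the uniqueness of the free energy minimizer \cite{EHL}.

The purpose of this paper is to prove the results of \cite{BEY2} by an elementary argument at finite $N$.
It needs no matrix model, no dynamics, no induction on scales and no infinite-volume object. There are two steps.

\medskip
\noindent{\it Step 1. Local law.} Moving each particle by at most $1/N$ along an explicit vector field shows
that the first loop equation holds for typical configurations, with an error that has exponential tails.
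This is a quadratic equation for the Stieltjes transform, and we solve it.

\medskip
\noindent{\it Step 2. Comparison at the midpoint.} Take a block of consecutive particles from each of two
ensembles. If the two blocks have different gap statistics, then their midpoint has much lower energy than they do.
By the Pr\'ekopa--Leindler inequality, this is very unlikely.

\medskip
We assume throughout that
\begin{equation}\label{eq:V}
V\in C^2(\RR),\qquad \liminf_{|x|\to\infty}\frac{V(x)}{2\log|x|}>1.
\end{equation}
The empirical measure $L_N=N^{-1}\sum_j\delta_{\lambda_j}$ then converges to a compactly supported equilibrium
measure. This measure has a continuous density (see \eqref{eq:density}), and we denote both by $\rho$.
The classical locations $\gamma_k$ are given by $\int_{-\infty}^{\gamma_k}\rho=k/N$. The correlation function
$\rho_n^{(N)}$ is the joint density of $n$ particles sampled without replacement.

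Following \cite{KM}, we call an analytic $V$ {\it one-cut regular} if $\rho$ is supported on an interval $[A,B]$, is
positive on $(A,B)$ and vanishes like a square root at $A$ and $B$, and if
$V(x)/2-\int\log|x-t|\rho(t)\rd t$ is minimal only on $[A,B]$.\footnote{The last condition belongs to the definition
of regularity in \cite{KM}, which is the one adopted in \cite{BEY2}. It is not restated there, but it is used
through the estimate (1.7) of that paper. Theorem \ref{thm:main} does not need it.}

\begin{theorem}[Rigidity in the bulk]\label{thm:rig}
Let $V$ be real analytic, one-cut regular and satisfy \eqref{eq:V}. For any $\alpha,\e>0$ there are $c,C>0$ such that,
for all $N$ and all $\alpha N\le k\le(1-\alpha)N$,
\[
\P\big(|\lambda_k-\gamma_k|>N^{-1+\e}\big)\le Ce^{-N^c}.
\]
\end{theorem}

\begin{theorem}[Bulk universality]\label{thm:main}
Fix $\beta>0$, a smooth compactly supported $O:\RR^n\to\RR$ and $0<k<1$. Put $s=N^{-1+k}$ and
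\[
\mathcal C_N(V,E)=\int\rd\alpha_1\cdots\rd\alpha_n\,O(\alpha_1,\dots,\alpha_n)\int_{E-s}^{E+s}\frac{\rd x}{2s}\,
\frac1{\rho(E)^n}\,\rho_n^{(N)}\Big(x+\frac{\alpha_1}{N\rho(E)},\dots,x+\frac{\alpha_n}{N\rho(E)}\Big).
\]
Let $V,\wt V$ satisfy \eqref{eq:V}, with equilibrium densities $\rho,\wt\rho$. If $\rho(E)>0$ and $\wt\rho(\wt E)>0$, then
\[
\lim_{N\to\infty}\big[\mathcal C_N(V,E)-\mathcal C_N(\wt V,\wt E)\big]=0.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{BEY2}. For the second, take the Gaussian potential
$\wt V(x)=x^2/2$, normalized so that $\wt\rho$ is the semicircle law on $[-2,2]$. Our contribution is the proof,
and we claim no priority for the weaker hypotheses: a universality theorem for locally $C^2$ potentials is stated in
\cite[Theorem 2.13]{Ria}. Like \cite{BEY2}, we average over a small energy window. The methods of
\cite{Shc14,BH,Ria,CL} also work at a fixed energy, which we do not address.

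Both steps have precedents. Bourgade, Mody and Pain \cite{BMP} already proved the local law without induction
on scales. They bound the moments of the error in the quadratic equation by combining loop equations of all orders.
We replace that computation by a finite change of variables, a standard device for linear statistics
\cite{Joh,BLS,Pei}. Conditioning on the exterior of a block and matching the endpoints affinely comes from
\cite{BEY1}. Strict convexity in the gaps is also the source of uniqueness in \cite{BEY1,EHL}. The closest argument to
Step 2 is that of Assiotis \cite{Ass}, who compares conditional measures of stationary DLR solutions with the circular
ensemble by relative entropy and a transport inequality. The use of the Pr\'ekopa--Leindler inequality for
concentration is due to Maurey \cite{Mau}, see also \cite{BL}. Here we apply it to two different measures.

Section \ref{sec:prelim} carries out Step 1 and Section \ref{sec:comp} carries out Step 2. Theorem \ref{thm:main}
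is deduced in Section \ref{sec:corr}. Theorem \ref{thm:rig} is not needed for this, and is proved in Section
\ref{sec:rig}. The only results we quote are the Pr\'ekopa--Leindler inequality and the macroscopic
estimates in Section \ref{sec:LD}, which \cite{BEY2} also takes as known.

\section{Preliminary estimates}\label{sec:prelim}

The letters $c,C$ denote positive constants independent of $N$, and $N$ is always assumed large. An event holds
{\it with very high probability} if its complement has probability at most $Ce^{-N^c}$.

\subsection{Large deviations}\label{sec:LD}

The equilibrium measure is the minimizer of $\int V\rd\nu-\iint\log|x-y|\rd\nu(x)\rd\nu(y)$ among probability
measures $\nu$. For a compact interval $J$, let $\Omega_J$ be the event that all particles lie in $J$. Under
\eqref{eq:V} the following facts are classical.
\begin{enumerate}[(a)]
\item There is $R$ such that $\rho$ is supported in $(-R,R)$ and $\P(\Omega_{[-R,R]}^c)\le Ce^{-cN}$ \cite[Lemma 1]{BPS}.
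\item For bounded continuous $f$ and $\delta>0$, we have $|\int f\rd L_N-\int f\rd\rho|\le\delta$ with very high
probability \cite{BG}, \cite[Theorem 2.6.1]{AGZ}.\footnote{For $\beta<1$, \cite{AGZ} assumes slightly faster growth.
By (a) this makes no difference, since raising $V$ outside $[-R,R]$ changes neither $\rho$ nor
$\mu(\,\cdot\mid\Omega_{[-R,R]})$.}
\item If $V$ is one-cut regular, then $\P(\Omega_{[A-\kappa,B+\kappa]}^c)\le Ce^{-cN}$ for each $\kappa>0$
\cite[Proposition 2.1]{BoG}. This is used only for Theorem \ref{thm:rig}.
\end{enumerate}

\subsection{The loop equation with exponential tails}

For a compactly supported probability measure $\nu$, define
\[
m_\nu(z)=\int\frac{\rd\nu(x)}{z-x},\qquad P_\nu(z)=m_\nu(z)^2-\int\frac{V'(x)}{z-x}\,\rd\nu(x).
\]
We write $m=m_\rho$, $m_N=m_{L_N}$ and $P_N=P_{L_N}$. In particular, $m_N$ and $P_N$ are random.

Fix a compact interval $J$ and let $d=\dist(z,J)\in(0,1]$. For $x\in J$ we have $|V'(x)-V'(\Re z)|\le C|z-x|$.
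Hence, on $\Omega_J$, the integral in $P_N$ is at most $C(1+|m_N|)$ in absolute value, and therefore
\begin{equation}\label{eq:apriori}
|m_N(z)|^2\le C+2|P_N(z)|.
\end{equation}

\begin{lemma}\label{lem:loop}
There are constants $M,C$ such that, for $M/N\le d\le1$ and $u\ge1$,
\[
\P\Big(\Omega_J\cap\Big\{|P_N(z)|>\frac{Cu}{Nd}\Big\}\Big)\le4e^{-u}.
\]
\end{lemma}

\begin{proof}
For $\omega\in\{\pm1,\pm\ii\}$ and $x,y\in J$, let
\[
f(x)=\frac dN\Re\frac{\omega}{z-x},\qquad q(x,y)=\frac{f(x)-f(y)}{x-y}=\frac dN\Re\frac{\omega}{(z-x)(z-y)}.
\]
Then $|f|\le1/N$, and $|q|\le1/2$ if $M\ge2$. Thus $x\mapsto x+f(x)$ is increasing on $J$. Apply this map to all
particles. The image of $\Omega_J$ has probability at most one, so the change of variables formula gives
$\E[\mathbf 1_{\Omega_J}e^{X_\omega}]\le1$, where $q_{ij}=q(\lambda_i,\lambda_j)$ and
\[
X_\omega=\beta\sum_{i<j}\log(1+q_{ij})+\sum_j\log(1+q_{jj})-\frac{\beta N}2\sum_j\big[V(\lambda_j+f(\lambda_j))-V(\lambda_j)\big].
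\]
We have $\overline{m_N(z)}=(z-\lambda_*)N^{-1}\sum_j|z-\lambda_j|^{-2}$, where $\lambda_*\in J$ is a weighted average of
the particles. Hence $\frac dN\sum_j|z-\lambda_j|^{-2}\le|m_N|$, and
\[
\sum_{i,j}q_{ij}=Nd\,\Re(\omega m_N^2),\qquad\sum_j|q_{jj}|\le|m_N|,\qquad\sum_{i,j}q_{ij}^2\le|m_N|^2.
\]
Using $\log(1+q)\ge q-q^2$, the expansion $V(x+f)-V(x)=V'(x)f+\OO(N^{-2})$, and then \eqref{eq:apriori}, we get
\[
X_\omega\ge\frac\beta2Nd\,\Re(\omega P_N)-C(1+|m_N|^2)\ge\frac\beta2Nd\,\Re(\omega P_N)-C'(1+|P_N|).
\]
By Markov's inequality, all four $X_\omega$ are at most $u$ on $\Omega_J$, outside an event of probability $4e^{-u}$.
One choice of $\omega$ has $\Re(\omega P_N)\ge|P_N|/2$, and it gives $(\beta Nd/4-C')|P_N|\le u+C'$.
Take $M=\max(2,8C'/\beta)$.
\end{proof}

We draw two consequences. First, suppose that $\Omega_J$ has very high probability, and let $0<\e<1/3$. Then,
with very high probability,
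\begin{equation}\label{eq:loop}
|P_N(z)|\le\frac{CN^\e}{Nd}\quad\text{and}\quad|m_N(z)|\le C\qquad\text{for all $z$ with }N^{-1+\e}\le d\le1.
\end{equation}
To see this, apply the lemma with $u=N^\e$ on an $N^{-4}$-net, and use $|P_N'|\le CN^3$ and \eqref{eq:apriori}.

Second, at most $2M|m_N(x+\ii M/N)|$ particles lie within distance $M/N$ of $x$. So the lemma,
\eqref{eq:apriori} and (a) give, for every $n$,
\begin{equation}\label{eq:moments}
\E\big[\#\{j:|\lambda_j-x|\le1/N\}^n\big]\le C_n,\qquad|x|\le R.
\end{equation}

\subsection{The local law}

To count particles we use a form of Pleijel's formula \cite{Ple}. For $\Im z>0$, let
$\Phi_\nu(z)=\int\arg(z-t)\,\rd\nu(t)$, with the argument in $(0,\pi)$.

\begin{lemma}\label{lem:count}
We have $\Phi_\nu(z')-\Phi_\nu(z)=\Im\int_z^{z'}m_\nu$ along any path in the upper half plane, and
\[
\big|\Phi_\nu(x+\ii\eta)-\pi\nu((x,\infty))\big|\le C\eta\,|m_\nu(x+\ii\eta)|.
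\]
\end{lemma}

\begin{proof}
The first claim holds because $\arg=\Im\log$. For the second, let $\theta=\arg(x+\ii\eta-t)$. Then
$\eta/(x+\ii\eta-t)=\sin\theta\cos\theta-\ii\sin^2\theta$, and $t>x$ exactly when $\theta>\pi/2$. Integrate the
elementary bound $|\theta-\pi\mathbf 1_{\theta>\pi/2}-\sin\theta\cos\theta|\le C\sin^2\theta$ against $\nu$.
\end{proof}

From now until Section \ref{sec:rig}, take $J=[-R,R]$. Define
\[
g(E,x)=\frac{V'(E)-V'(x)}{E-x},\qquad Q_\nu(E)=\int g(E,x)\,\rd\nu(x)-\frac{V'(E)^2}4.
\]
The function $g$ is continuous. Let $\nu$ be supported in $J$, $E\in J$ and $\eta=\Im z>0$. Substituting
$V'(x)=V'(E)-g(E,x)(E-x)$ in $P_\nu$ and using the Schwarz inequality, we find
\begin{equation}\label{eq:quadratic}
\Big(m_\nu(z)-\frac{V'(E)}2\Big)^2+Q_\nu(E)-P_\nu(z)=(z-E)\int\frac{g(E,x)}{z-x}\,\rd\nu(x)
=\OO\Big(|z-E|\sqrt{|m_\nu(z)|/\eta}\Big).
\end{equation}
Letting $N\to\infty$ in \eqref{eq:loop} at fixed $z$ gives $P_\rho=0$ and $|m|\le C$, by (a) and (b). So $\rho$ has a
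bounded density. Taking $\nu=\rho$, $z=E+\ii\eta$ and $\eta\to0$ in \eqref{eq:quadratic}, we recover the known
formula \cite{DKM}
\begin{equation}\label{eq:density}
\rho(E)=\pi^{-1}\sqrt{Q_\rho(E)_+}\,.
\end{equation}

We state the local law with the random density obtained by putting $L_N$ in place of $\rho$ in this formula.
No rate of convergence for that density will be needed. This is why the edges of the support play no role in
Theorem \ref{thm:main}.

\begin{proposition}\label{prop:local}
Let $E_N\to E$ with $\rho(E)>0$, and put $\hat\rho=\pi^{-1}\sqrt{Q_{L_N}(E_N)_+}$. Fix $\delta>0$ and $0<\e<1/3$. With very
high probability, $|\hat\rho-\rho(E)|\le\delta$ and
\begin{align}
\Big|m_N(x+\ii\eta)-\frac{V'(E_N)}2+\ii\pi\hat\rho\Big|&\le\frac{CN^\e}{N\eta},\label{eq:local}\\
\big|\#\{j:x<\lambda_j\le x'\}-N\hat\rho\,(x'-x)\big|&\le CN^\e\log N\label{eq:number}
\end{align}
for all $0<\eta\le N^{-2/3}$ and all $x\le x'$ within distance $N^{-2/3}$ of $E_N$.
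\end{proposition}

\begin{proof}
The first claim follows from (a), (b) and \eqref{eq:density}, since $g(E_N,\cdot)\to g(E,\cdot)$ uniformly on $J$.
We may thus assume $\hat\rho\ge\rho(E)/2$, as well as $\Omega_J$ and \eqref{eq:loop}.

Put $\eta_0=N^{-1+\e}$ and $w=m_N(x+\ii\eta)-V'(E_N)/2$. For $\eta\ge\eta_0$, \eqref{eq:quadratic} gives
\[
|w+\ii\pi\hat\rho|\,|w-\ii\pi\hat\rho|\le\frac{CN^\e}{N\eta}+\frac{CN^{-2/3}}{\sqrt\eta}\le\frac{C'N^\e}{N\eta}.
\]
Since $\Im w<0$, the second factor is at least $\pi\hat\rho$, and \eqref{eq:local} follows. For $\eta<\eta_0$ we have
$|x+\ii\eta-t|\ge(\eta/\eta_0)|x+\ii\eta_0-t|$ for real $t$. Therefore
\[
|m_N(x+\ii\eta)-m_N(x+\ii\eta_0)|\le\frac{\eta_0}\eta\,|\Im m_N(x+\ii\eta_0)|\le\frac{CN^\e}{N\eta},
\]
which extends \eqref{eq:local} to all $\eta>0$ in the stated range.

Finally, integrate \eqref{eq:local} from $x+\ii\eta_0$ up to height $N^{-2/3}$, across, and down to $x'+\ii\eta_0$.
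This gives
\[
\Phi_{L_N}(x'+\ii\eta_0)-\Phi_{L_N}(x+\ii\eta_0)=-\pi\hat\rho\,(x'-x)+\OO(\eta_0\log N),
\]
and Lemma \ref{lem:count} yields \eqref{eq:number}.
\end{proof}

\section{Comparison of local measures}\label{sec:comp}

\subsection{Outline of the argument}

Condition $\mu$ on all particles outside a block of $K\ge2$ consecutive ones, and rescale the interval available to the
block to $(0,K)$. The result is a probability measure of the form
\[
\sigma_U(\rd x)=\frac1{Z_U}e^{-\beta\cH_U(x)}\rd x,\qquad\cH_U(x)=\sum_{j=1}^KU(x_j)-\sum_{i<j}\log(x_j-x_i),
\]
on the convex set $\Xi=\{0<x_1<\dots<x_K<K\}$. The force that holds the unit density on $(0,K)$ in equilibrium is
$U'(t)=\log\frac t{K-t}$. This motivates the following definition, in which $\langle t\rangle=\min(t,K-t)$ and $\xi\ge1$.

\begin{definition}\label{def:good}
A configuration $x\in\Xi$ is \emph{$\xi$-rigid} if $|x_j-j|\le\xi$ for all $j$. A potential $U\in C^2(0,K)$ is
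\emph{$\xi$-admissible} if
\[
U''(t)\ge-\frac1K\quad\text{and}\quad\Big|U'(t)-\log\frac t{K-t}\Big|\le\frac\xi{\langle t\rangle}\qquad\text{for }0<t<K.
\]
\end{definition}

We will take $\xi$ to be a small power of $K$. Consider two rigid configurations, each in its own admissible
potential, and replace both by their midpoint. The mismatch of the potentials costs at most $C\xi^2\log K$ in energy.
If the local statistics of the two configurations differ, the concavity of the logarithm gains $K\xi^{-C}$, which is much
more. Section \ref{sec:mid} turns this into a probability bound. Section \ref{sec:cond} checks
rigidity and admissibility for $\mu$.

\subsection{The midpoint inequality}\label{sec:mid}

For $x,y\in\Xi$, let $e_j=(x_{j+1}-x_j)-(y_{j+1}-y_j)$ and $D(x,y)=\sum_{j=1}^{K-1}e_j^2$.

\begin{lemma}\label{lem:mid}
Let $U,\wt U$ be $\xi$-admissible, let $x,y$ be $\xi$-rigid, and put $w=(x+y)/2$. Then, for a universal constant $C$,
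\[
\cH_U(w)+\cH_{\wt U}(w)-\cH_U(x)-\cH_{\wt U}(y)\le C\xi^2\log K-\frac{D(x,y)}{36\,\xi^2}.
\]
\end{lemma}

\begin{proof}
A pair $i<j$, with $p=x_j-x_i$ and $q=y_j-y_i$, contributes to the left side
\[
\log\frac{4pq}{(p+q)^2}=\log\Big(1-\frac{(p-q)^2}{(p+q)^2}\Big)\le-\frac{(p-q)^2}{(p+q)^2}.
\]
We keep only the pairs $j=i+1$. For these $p+q\le6\xi$, and they give the term $-D/(36\xi^2)$.

For the potential terms, write $x_j=w_j-v_j$ and $y_j=w_j+v_j$. Taylor expansion at $w_j$ gives
\[
U(w_j)-U(x_j)+\wt U(w_j)-\wt U(y_j)\le\big(U'(w_j)-\wt U'(w_j)\big)v_j+\frac{v_j^2}K
\le\frac{2\xi|v_j|}{\langle w_j\rangle}+\frac{\xi^2}K,
\]
since $|v_j|\le\xi$. Both $w_j\pm v_j$ lie in $(0,K)$, so $|v_j|/\langle w_j\rangle\le1$. We use this for the $\OO(\xi)$
indices with $\langle j\rangle\le2\xi$. For the other indices, $|v_j|/\langle w_j\rangle\le2\xi/\langle j\rangle$. The sum over $j$ is
therefore at most $C\xi^2\log K$.
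\end{proof}

The Pr\'ekopa--Leindler inequality \cite{Pre,Lei} states that nonnegative measurable functions $f_1,f_2,h$ on $\RR^K$ with
$f_1(x)f_2(y)\le h(\frac{x+y}2)^2$ for all $x,y$ satisfy
\begin{equation}\label{eq:PL}
\int f_1\int f_2\le\Big(\int h\Big)^2.
\end{equation}

Let $O$ be the test function of Theorem \ref{thm:main}, supported in $[-r,r]^n$. Writing $\sum^*$ for a sum over
$n$-tuples of distinct indices, define
\[
G(t_1,\dots,t_n)=\int_\RR O(t_1-t,\dots,t_n-t)\,\rd t,\qquad F(x)=\frac1K\sum\nolimits^*G(x_{i_1},\dots,x_{i_n}),\quad x\in\Xi.
\]
The function $G$ is bounded, Lipschitz and invariant under a common shift of its arguments. It vanishes when two arguments
differ by more than $2r$. From now on we set
\[
\xi=K^{1/(2n+5)},
\]
and say simply rigid and admissible.

\begin{proposition}\label{prop:compare}
Fix $\delta\in(0,1)$. If $K\ge K_0(\delta,\beta,O)$, then for all admissible $U,\wt U$,
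\[
(\sigma_U\otimes\sigma_{\wt U})\big\{(x,y):\ x,y\text{ are rigid and }|F(x)-F(y)|>2\delta\big\}\le e^{-\xi}.
\]
\end{proposition}

\begin{proof}
Let $x,y$ be rigid. A tuple that contributes to $F(x)$ or $F(y)$ has all its indices within $2r+2\xi$ of $i_1$. There are
at most $C\xi^{n-1}$ such tuples for each $i_1$. For each of them, the two values of $G$ differ by at most
$C\sum_{|j-i_1|\le2r+2\xi}|e_j|$. Hence $|F(x)|,|F(y)|\le C\xi^n$ and
\[
|F(x)-F(y)|\le\frac{C\xi^n}K\sum_j|e_j|\le C\xi^n\sqrt{D(x,y)/K}.
\]

For $t\in\RR$, let $\mathcal A_t=\{x\text{ rigid}:F(x)\ge t+\delta\}$ and $\mathcal B_t=\{y\text{ rigid}:F(y)\le t\}$.
If $x\in\mathcal A_t$ and $y\in\mathcal B_t$, then $D(x,y)\ge c\delta^2K\xi^{-2n}=c\delta^2\xi^5$. By Lemma \ref{lem:mid},
the densities $p,\wt p$ of $\sigma_U,\sigma_{\wt U}$ then satisfy, with $w=(x+y)/2$ and $K$ large,
\[
p(x)\,\wt p(y)\le e^{C\xi^2\log K-c\delta^2\xi^3}\,p(w)\,\wt p(w)\le e^{-2\xi}\,p(w)\,\wt p(w).
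\]
Note that the partition functions are the same on both sides. Apply \eqref{eq:PL} with $f_1=\mathbf 1_{\mathcal A_t}p$,
$f_2=\mathbf 1_{\mathcal B_t}\wt p$ and $h=e^{-\xi}\sqrt{p\wt p}$. Together with the Schwarz inequality, it gives
\[
\sigma_U(\mathcal A_t)\,\sigma_{\wt U}(\mathcal B_t)\le e^{-2\xi}\Big(\int\sqrt{p\wt p}\Big)^2\le e^{-2\xi}.
\]
The rigid pairs with $F(x)-F(y)>2\delta$ are covered by $C\xi^n/\delta$ of the sets $\mathcal A_t\times\mathcal B_t$,
$t\in\delta\mathbb Z$. Summing over these, and then exchanging $U$ and $\wt U$, proves the claim.
\end{proof}

\subsection{The conditional measures of the log-gas}\label{sec:cond}

Let $K=\lfloor N^{k/4}\rfloor$, with $k$ as in Theorem \ref{thm:main}. For a label $1\le a\le N-K-1$, rescale all $N$ particles by
\[
\ell=\frac{\lambda_{a+K+1}-\lambda_a}K,\qquad x_j=\frac{\lambda_{a+j}-\lambda_a}\ell\quad(1-a\le j\le N-a).
\]
Then $x^a=(x_1,\dots,x_K)$ lies in $\Xi$. By \eqref{eq:mu}, for deterministic $a$ the law of $x^a$ given the particles
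other than $\lambda_{a+1},\dots,\lambda_{a+K}$ is $\sigma_{U^a}$, where
\[
U^a(t)=\frac N2V(\lambda_a+\ell t)-\sum_{j\notin[1,K]}\log|t-x_j|.
\]

\begin{lemma}\label{lem:good}
Let $E_N$ and $\hat\rho$ be as in Proposition \ref{prop:local}, and let $a=\#\{j:\lambda_j\le E_N\}$. With very high
probability, $1\le a\le N-K-1$, the configuration $x^a$ is rigid, the potential $U^a$ is admissible, and
\begin{equation}\label{eq:position}
|N\hat\rho\,(\lambda_{a+j}-E_N)-j|\le\xi\qquad(0\le j\le K+1).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\e$ so small that $\zeta=N^\e\log N=\oo(\xi)$, and work on the event of Proposition \ref{prop:local} with
$\delta=\rho(E)/2$. Since $K/N=\oo(N^{-2/3})$, \eqref{eq:number} shows that the labels $a,\dots,a+K+1$ exist and that
\eqref{eq:position} holds with $C\zeta$ in place of $\xi$. Consequently $N\hat\rho\,\ell=1+\OO(\zeta/K)$ and
$x_j=j+\OO(\zeta)$ for $1\le j\le K$, so $x^a$ is rigid. The logarithmic terms in $U^a$ are convex, so
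$(U^a)''\ge-CN\ell^2\ge-1/K$.

It remains to estimate $(U^a)'$. Let $|z|\le K$ and $\Im z>0$. By \eqref{eq:local},
\[
\sum_{\text{all }j}\frac1{z-x_j}=N\ell\,m_N(\lambda_a+\ell z)=\frac{N\ell}2V'(E_N)-\ii\pi+\OO\Big(\frac\zeta{\Im z}\Big).
\]
The function $\#\{1\le j\le K:x_j\le t\}-t$ is $\OO(\zeta)$ on $[0,K]$ and vanishes at both ends. Integrating by parts and
using $\int_\RR|z-t|^{-2}\rd t=\pi/\Im z$, we get
\[
\sum_{j=1}^K\frac1{z-x_j}=\int_0^K\frac{\rd t}{z-t}+\OO\Big(\frac\zeta{\Im z}\Big)
=\log\frac z{K-z}-\ii\pi+\OO\Big(\frac\zeta{\Im z}\Big).
\]
Now consider
\[
\Psi(z)=\frac{N\ell}2V'(E_N)-\sum_{j\notin[1,K]}\frac1{z-x_j}-\log\frac z{K-z}.
\]
This function is analytic in the strip $0<\Re z<K$ and real on $(0,K)$. Subtracting the two estimates above and reflecting, we
find $|\Im z|\,|\Psi(z)|\le C\zeta$ at all points of the strip with $|z|\le K$.

A classical use of the maximum principle carries this bound to the real axis. Fix $t\in(0,K)$ and let $\tau=\langle t\rangle/2$.
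On the circle $|z-t|=\tau$ we have $|\tau^2-(z-t)^2|=2\tau|\Im z|$. So the analytic function $(\tau^2-(z-t)^2)\Psi(z)$ is
bounded by $C\tau\zeta$ on this circle, and hence at its center. That is, $|\Psi(t)|\le C\zeta/\langle t\rangle$. Finally,
\[
(U^a)'(t)-\log\frac t{K-t}=\Psi(t)+\frac{N\ell}2\big(V'(\lambda_a+\ell t)-V'(E_N)\big)=\Psi(t)+\OO(K/N),
\]
and $K/N\le1/\langle t\rangle$. Thus $U^a$ is admissible.
\end{proof}

\section{The correlation functions}\label{sec:corr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to a window that contains about $K$ particles. Let
\[
Y(x)=\sum\nolimits^*O\big(N\rho(E)(\lambda_{i_1}-x),\dots,N\rho(E)(\lambda_{i_n}-x)\big).
\]
By \eqref{eq:moments}, $\E|Y(x)|\le C$ for $x$ near $E$. By the definition of $\rho_n^{(N)}$, the quantity $\mathcal C_N(V,E)$ is
the average of $\E Y$ over $[E-s,E+s]$, multiplied by $N^n(N-n)!/N!=1+\oo(1)$. Tile this window by intervals of length
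$K/(N\rho(E))$; the remainder has relative length $\OO(KN^{-k})=\oo(1)$. The average of $Y$ over the tile with left endpoint
$E_N$ is
\[
T=\frac1K\sum\nolimits^*\int_0^KO(u_{i_1}-t,\dots,u_{i_n}-t)\,\rd t,\qquad u_j=N\rho(E)(\lambda_j-E_N).
\]
Define $\wt T$ in the same way from an independent ensemble with potential $\wt V$. By considering the worst pair of tiles for
each $N$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\E|T-\wt T|\to0\qquad\text{for all deterministic sequences }E_N\to E,\ \wt E_N\to\wt E.
\end{equation}

We next compare $T$ with $F(x^a)$. Fix $0<\delta<1/10$; the constants $C$ below do not depend on $\delta$. Let $\mathcal G$ be
the event that the conclusions of Lemma \ref{lem:good} hold and that
\[
|u_a|\le\delta K,\qquad|u_{a+K+1}-K|\le\delta K.
\]
By \eqref{eq:position} and the first claim of Proposition \ref{prop:local}, $\mathcal G$ has very high probability. On
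$\mathcal G$ we have $u_{a+j}-u_a=\theta x_j$ with $|\theta-1|\le2\delta$.

Call a tuple of distinct labels a {\it cluster} if $u_{i_1},\dots,u_{i_n}$ are within $4r$ of each other. On $\mathcal G$, only clusters
contribute to $T$ or $F(x^a)$. By \eqref{eq:moments}, the expected number of clusters with $u_{i_1}$ in a given subinterval of
$[-K,2K]$ of length $L\ge1$ is at most $CL$. A cluster with $2\delta K\le u_{i_1}\le K-2\delta K$ contributes
\[
K^{-1}G(u_{i_1},\dots,u_{i_n})\ \text{ to }T\qquad\text{and}\qquad K^{-1}G(u_{i_1}/\theta,\dots,u_{i_n}/\theta)\ \text{ to }F(x^a).
\]
These differ by at most $C\delta/K$, because $G$ is Lipschitz and shift invariant. Any other cluster contributes at most $C/K$, and
contributes only if $u_{i_1}$ is within $2\delta K$ of $0$ or $K$. Therefore
\begin{equation}\label{eq:TF}
\E\big[\mathbf 1_{\mathcal G}\,|T-F(x^a)|\big]\le C\delta,
\end{equation}
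and the same holds for the second ensemble.

Now fix deterministic labels $b,\wt b$ and condition each ensemble on the exterior of the corresponding block. This determines
$U^b$ and $\wt U^{\wt b}$. By Proposition \ref{prop:compare},
\[
\P\big(U^b,\wt U^{\wt b}\text{ are admissible},\ x^b,\wt x^{\wt b}\text{ are rigid},\ |F(x^b)-F(\wt x^{\wt b})|>2\delta\big)\le e^{-\xi}.
\]
There are at most $N^2$ pairs $(b,\wt b)$. So a union bound and Lemma \ref{lem:good} show that the random labels $a,\wt a$
satisfy $|F(x^a)-F(\wt x^{\wt a})|\le2\delta$ with very high probability. Since $|T|,|\wt T|\le CN^n$, the exceptional events
are negligible, and \eqref{eq:TF} gives $\limsup_N\E|T-\wt T|\le C\delta$. Letting $\delta\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Rigidity in the one-cut case}\label{sec:rig}

To locate a particle with a given label, we must solve \eqref{eq:loop} around the whole support. We do this by the contour
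integration of \cite{APS}, which is also used in \cite{BEY2,BMP}.

\begin{proof}[Proof of Theorem \ref{thm:rig}]
Choose a compact interval $I\subset(A,B)$, independent of $N$, that contains a fixed neighborhood of every $\gamma_k$ with
$\alpha N\le k\le(1-\alpha)N$. Since $V$ is analytic, $Q_\nu$ extends analytically to a complex neighborhood of $[A,B]$, and
\[
P_\nu=(m_\nu-V'/2)^2+Q_\nu.
\]
As $P_\rho=0$, we have $(2m-V')^2=-4Q_\rho$. By \eqref{eq:density} and regularity, $Q_\rho$ has simple zeros at $A$ and $B$ and
no other zero in $[A,B]$. Hence
\[
2m-V'=hf,\qquad f(z)=\sqrt{(z-A)(z-B)}\sim z\quad(z\to\infty),
\]
where $h$ is analytic and nonzero in a neighborhood of $[A,B]$. Choose $\kappa\in(0,1/2)$ so small that these statements hold
within distance $4\kappa$ of $[A,B]$, and that
\begin{equation}\label{eq:im}
\Im(m-V')(x+\ii\eta)\le-c\qquad(x\in I,\ 0<\eta\le\kappa).
\end{equation}
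This is possible because the left side tends to $-\pi\rho(x)$ uniformly on $I$ as $\eta\to0$.

Let $J=[A-\kappa,B+\kappa]$ and $\Gamma_j=\{z:\dist(z,J)=j\kappa\}$ for $j=1,2$. Fix $0<\e<1/3$. By (c), we may work on the event
where $\Omega_J$ and \eqref{eq:loop} hold. With $\Delta=m_N-m$ and $b=Q_{L_N}-Q_\rho$,
\begin{equation}\label{eq:delta}
P_N=\Delta^2+hf\Delta+b.
\end{equation}
The function $f\Delta$ is analytic outside $J$ and is $\OO(1/z)$ at infinity, while $b/h$ is analytic on and inside $\Gamma_2$.
So for $z$ on or inside $\Gamma_1$, Cauchy's formula gives
\[
\frac{b(z)}{h(z)}=\frac1{2\pi\ii}\oint_{\Gamma_2}\frac{P_N(w)-\Delta(w)^2}{h(w)(w-z)}\,\rd w.
\]
Let $\Lambda=\max_{\Gamma_1}|\Delta|$. By the maximum principle $|\Delta|\le\Lambda$ on $\Gamma_2$, so
$|b|\le C(N^{-1+\e}+\Lambda^2)$ on and inside $\Gamma_1$. Since $|hf|\ge c$ on $\Gamma_1$, \eqref{eq:delta} gives
$\Lambda\le C_1(N^{-1+\e}+\Lambda^2)$. By (b), applied at the points of a fixed finite net of $\Gamma_1$, we have
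$\Lambda\le1/(2C_1)$ with very high probability. Then $\Lambda\le CN^{-1+\e}$, and $|b|\le CN^{-1+\e}$ inside $\Gamma_1$.

Now write \eqref{eq:delta} as $\Delta\cdot(m_N+m-V')=P_N-b$. From \eqref{eq:im} and $\Im m_N<0$ we obtain
\[
|\Delta(x+\ii\eta)|\le\frac{CN^\e}{N\eta}\qquad(x\in I,\ N^{-1+\e}\le\eta\le\kappa).
\]
Both $\Phi_{L_N}$ and $\Phi_\rho$ tend to zero at $B+2\kappa$. Integrate $\Delta$ from this point along $\Gamma_1$ to
$x+\ii\kappa$, and then down to $x+\ii N^{-1+\e}$. Lemma \ref{lem:count} gives
\[
\Big|\#\{j:\lambda_j\le x\}-N\int_{-\infty}^x\rho\Big|\le CN^\e\log N\qquad(x\in I).
\]
Since $\rho\ge c$ on $I$, taking $x=\gamma_k\pm N^{-1+2\e}$ shows that $|\lambda_k-\gamma_k|\le N^{-1+2\e}$ with very high
probability. As $\e$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
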